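\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\sheafHom{\mathcal{H}\hspace{-1pt}\mathit{om}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
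\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\wcalN}{\widetilde{\mathcal{N}}}
\newcommand{\wfrakg}{\widetilde{\mathfrak{g}}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\Gm}{\mathbb{G}_{\mathbf{m}}}
\newcommand{\Kth}{\mathsf{K}}
\newcommand{\KGG}{\mathsf{K}^{G\times\Gm}}
\newcommand{\Pol}{\mathsf{P}}
\newcommand{\Haff}{\mathcal{H}_{\mathrm{aff}}}
\newcommand{\IM}{\mathrm{IM}}
\newcommand{\KIM}{\mathfrak{K}_{\mathrm{IM}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\fg}{\mathrm{fg}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\simto}{\xrightarrow{\sim}}

\begin{document}

\title{Iwahori--Matsumoto involution and Hilbert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mirkovi\'c and Riche that linear Koszul duality induces the Iwahori--Matsumoto involution of the affine Hecke algebra, composed with the sign change of the parameter. The proof rests on a formula for the effect of linear Koszul duality on the polynomial representation of a convolution algebra, which follows from a Hilbert series computation and Serre duality.
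\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem of Mirkovi\'c and Riche}
\label{ss:intro-theorem}

Let $G$ be a complex reductive group, $X$ a smooth connected projective $G$-variety, $V$ a finite dimensional $G$-module, and $F\subset V\times X$ a $G$-stable subbundle, with orthogonal $F^\bot\subset V^*\times X$. Linear Koszul duality \cite{MR1,MR2,MR3} is a contravariant equivalence $\KIM$ between the categories of equivariant coherent dg-sheaves on the derived versions of $F\times_V F$ and $F^\bot\times_{V^*}F^\bot$. It induces an additive bijection between two convolution algebras:
\[
[\KIM]:\KGG(F\times_V F)\ \simto\ \KGG(F^\bot\times_{V^*}F^\bot).
\]

If $G$ is semi-simple and simply connected and $F$ is the Springer resolution, both algebras are isomorphic to the affine Hecke algebra $\Haff$. Mirkovi\'c and Riche proved that $[\KIM]$ is then the Iwahori--Matsumoto involution, composed with the substitution $v\mapsto -v$ (\cite[Theorem~5.4]{MR3}; an earlier version is \cite{MR0}). This is the $\Kth$-theoretic counterpart of a theorem of Evens and Mirkovi\'c on graded Hecke algebras \cite{EM}, and the two results are compared in \cite{MR4}. We give a new proof of the theorem of Mirkovi\'c and Riche, which is Theorem~\ref{thm:main} below.

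\subsection{The role of Hilbert series}

Both convolution algebras act on $\Pol=\Kth^G(X)[v,v^{-1}]$. The operator attached to a sheaf depends only on its Hilbert series, that is, on the classes in $\Kth^G(X\times X)$ of its $\Gm$-weight components. Now the Koszul dual of a dg-module is a tensor product with a twisted differential, and Hilbert series do not see differentials. Combined with Serre duality on $X$, this gives
\[
a\cdot\sigma(f)\ =\ \sigma\bigl([\KIM](a)\cdot f\bigr)\qquad (f\in\Pol), \leqno(\star)
\]
where $\sigma$ dualizes vector bundles, changes the sign of $v$, and multiplies by the Euler class of $F$. For the Springer resolution the representation $\Pol$ is faithful and $(\star)$ determines $[\KIM]$. It follows formally that $[\KIM]$ is multiplicative, and its values on generators come from a single identity between divided difference operators.

\subsection{Relation with earlier work}

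The proof in \cite{MR3} takes place at the level of categories. It develops derived functors for equivariant dg-sheaves, and extends to them the compatibility of linear Koszul duality with base change and with morphisms of vector bundles. From this it deduces the compatibility with convolution on derived fiber products, and computes the Koszul duals of the sheaves which represent the generators of $\Haff$. A separate argument with cellular fibrations identifies the target of $[\KIM]$ with $\Haff$.

None of these steps is needed here, and the last identification comes out of our proof. Apart from standard facts on Hecke algebras and equivariant sheaves, we quote two results, both of which are needed to state the theorem: the existence of non-equivariant linear Koszul duality \cite{MR2}, and the Kazhdan--Lusztig isomorphism. From \cite{MR3} we take only definitions. The intermediate results of that paper, notably \cite[Proposition~4.3]{MR3} on convolution, are isomorphisms of functors or of objects; we neither use nor reprove these finer statements.

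The tools that we combine are classical. Hilbert series identities for Koszul dual algebras can be found in \cite[\S2.11]{BGS}. The operators of \S\ref{ss:operators} are forms of the Demazure--Lusztig operators \cite{L1}. Testing identities on $\Pol$ is the method of \cite[\S7.6]{CG}; compare also \cite[\S2]{MR4}. The link between Serre duality and involutions of Hecke algebras appears in \cite{L2} and, in terms of Demazure--Lusztig operators, in \cite{MS}. Our contribution is formula $(\star)$, and the observation that it suffices for the theorem.

\subsection{Organization of the paper}

Section~\ref{sec:LKD} only sets up the functor $\KIM$. Formula $(\star)$ is proved in Section~\ref{sec:convolution}, and the theorem is deduced from it in Section~\ref{sec:IM}.

\subsection{Notation}

Unless stated otherwise, sheaves are quasi-coherent and $G$-equivariant. Fiber products are scheme-theoretic. We write $\Kth^H(Y)$ for the Grothendieck group of $H$-equivariant coherent sheaves on $Y$; it depends only on $Y_{\mathrm{red}}$. The projections $X\times X\to X$ are $p_1$ and $p_2$, and $\calE\boxplus\calE'=p_1^*\calE\oplus p_2^*\calE'$.

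Dg-modules are bigraded: $\calM^i_j$ has cohomological degree $i$ and internal degree $j$, and differentials have bidegree $(1,0)$. The termwise $\calO$-dual of $\calM$, with both degrees reversed, is $\calM^\vee$. An element $t\in\Gm$ acts on the fibers of vector bundles by $t^{-2}$, so that linear functions have internal degree $2$. The shift $\langle1\rangle$ raises internal degrees by $1$, and acts in $\Kth$-theory as multiplication by $v$. We put $q=v^2$.

\section{Linear Koszul Duality}
\label{sec:LKD}

In this section and the next, $G$, $X$, $V$, $F$ are as at the beginning of \S\ref{ss:intro-theorem}. We denote by $\calF$ the sheaf of sections of $F$, and set $\Omega:=p_1^*\omega_X[\dim X]$.

\subsection{Reminder on the non-equivariant case}
\label{ss:reminder-LKD}

Consider the graded-symmetric dg-algebras on $X\times X$
\[
\calT:=\Sym\bigl(V^*\otimes\calO\to\calF^\vee\boxplus\calF^\vee\bigr),\qquad
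\calS:=\Sym\bigl(\calF\boxplus\calF\to V\otimes\calO\bigr).
\]
The first complex lies in bidegrees $(-1,2)$ and $(0,2)$, with differential $\xi\mapsto(\xi_{|F},-\xi_{|F})$. The second lies in bidegrees $(1,-2)$ and $(2,-2)$, with differential $(u_1,u_2)\mapsto u_2-u_1$. Let $\zeta$ be the regrading which moves bidegree $(i,j)$ to $(i+j,-j)$, and let $\calR:=\zeta(\calS)$. Like $\calT$, the dg-algebra $\calR$ has generators in bidegrees $(-1,2)$ and $(0,2)$. The relative spectra of $\calH^0(\calT)$ and $\calH^0(\calR)$ are $F\times_VF$ and $F^\bot\times_{V^*}F^\bot$ respectively.

For a $\calT$-dg-module $\calM$ and an $\calS$-dg-module $\calN$, put
\[
\mathscr{A}(\calM):=\calS\otimes_{\calO}\calM,\qquad \mathscr{B}(\calN):=\calT^\vee\otimes_{\calO}\calN.
\]
These are dg-modules over $\calS$ and $\calT$ respectively. Their differential is that of the tensor product plus the Koszul term given by the duality between the generators of $\calS$ and $\calT$; see \cite[\S1.2]{MR2}. We will need to know only that it is canonical, and hence $G$-equivariant. If the action of $G$ is forgotten, the following facts are proved in \cite[\S1.4 and \S1.8]{MR2}.
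\begin{itemize}
\item[(K1)] On dg-modules whose internal degrees are bounded above, $\mathscr A$ and $\mathscr B$ are adjoint and preserve quasi-isomorphisms, and the adjunction morphisms are quasi-isomorphisms.
\item[(K2)] The functor $\zeta\circ\mathscr A\circ R\sheafHom_{\calO}(-,\Omega)$ is an anti-equivalence between the derived categories of dg-modules with locally finitely generated cohomology over $\calT$ and over $\calR$.
\end{itemize}

\subsection{The equivariant functor}

For $\calA=\calT$ or $\calR$, let $\calD^{\fg}_G(\calA)$ be the derived category of $G$-equivariant $\calA$-dg-modules whose cohomology is locally finitely generated over $\calH^\bullet(\calA)$, or equivalently over $\calH^0(\calA)$. The usual truncations define a bounded t-structure on this category, whose heart consists of the locally finitely generated equivariant graded $\calH^0(\calA)$-modules. Hence $[\calM]\mapsto\sum_i(-1)^i[\calH^i(\calM)]$ identifies the Grothendieck groups of $\calD^{\fg}_G(\calT)$ and $\calD^{\fg}_G(\calR)$ with $\KGG(F\times_VF)$ and $\KGG(F^\bot\times_{V^*}F^\bot)$.

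Call a dg-module $\calM$ \emph{good} if each $\calM_j$ is a bounded complex of vector bundles and $\calM_j=0$ for $j\ll0$. For a good $\calT$-dg-module we set, in the manner of \cite{MR1},
\begin{equation}
\label{eq:def-K}
\KIM(\calM):=\zeta\bigl(\mathscr A(\calM^\vee\otimes\Omega)\bigr)=\zeta\bigl(\calS\otimes\calM^\vee\otimes\Omega\bigr).
\end{equation}

\begin{lem}
\label{lem:equivalence}
Every object of $\calD^{\fg}_G(\calA)$ is isomorphic to a good dg-module, and \eqref{eq:def-K} defines an equivalence $\KIM:\calD^{\fg}_G(\calT)\simto\calD^{\fg}_G(\calR)^{\op}$.
\end{lem}

\begin{proof}
Any object $\calN$ maps quasi-isomorphically to a truncation which is bounded below. So assume that each $\calN_j$ is bounded below. We construct a quasi-isomorphism $\calM\to\calN$ with $\calM$ good by induction on the internal degree, starting from $\calM=0$.

Suppose that $\calM$ is good and that the cone $\calC$ of $\calM\to\calN$ is acyclic in internal degrees $<j$. The complex $\calC_j$ is bounded below, with bounded coherent cohomology. Since $X\times X$ is smooth and its equivariant coherent sheaves are quotients of equivariant vector bundles \cite[Proposition~5.1.26]{CG}, there is a quasi-isomorphism $\calL\to\calC_j$ with $\calL$ a bounded complex of vector bundles. The induced morphism $\calA\otimes\calL\langle j\rangle\to\calC$ defines a differential on $\calM\oplus(\calA\otimes\calL\langle j\rangle)$, and an extension of $\calM\to\calN$ to this dg-module whose cone is acyclic in internal degrees $\leq j$. This step changes nothing in degrees $<j$, so the union over all $j$ is good.

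By \cite[Proposition~I.3.3]{H}, applied to the truncation and then to the resolution, $\calD^{\fg}_G(\calA)$ can be computed with good dg-modules only. Both \eqref{eq:def-K} and $\calN\mapsto(\mathscr B\zeta^{-1}\calN)^\vee\otimes\Omega$ preserve good dg-modules, and the adjunction and biduality morphisms are equivariant. Quasi-isomorphisms and finite generation are detected after forgetting $G$. Hence (K1) and (K2) show that these two functors induce quasi-inverse equivalences.
\end{proof}

\begin{remark}
This is the functor of \cite[\S\S3.1, 4.3, 5.3]{MR3}. There $\calM^\vee\otimes\Omega$ is replaced by $\sheafHom_{\calO}(\calM,\calI)$ for an injective resolution $\Omega\to\calI$, and the natural map between the two is a quasi-isomorphism if $\calM$ is good. Our $\zeta$ combines the regrading $\xi$ of \cite{MR3} with the inversion of the $\Gm$-action. The sign change $\Xi$ of \cite{MR3} is absorbed in the identification of the spectrum of $\calH^0(\calR)$ with $F^\bot\times_{V^*}F^\bot$.
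\end{remark}

\section{Hilbert Series and Convolution}
\label{sec:convolution}

\subsection{Hilbert series}

Let $Y$ be $X$ or $X\times X$, and consider the ring of formal Laurent series $\Kth^G(Y)(\!(v)\!)$. Direct and inverse images are applied to such series coefficientwise. For a vector bundle $\calE$ on $Y$, put $\lambda(\calE):=\sum_i(-q)^i[\bigwedge^i\calE]$. This class is multiplicative in short exact sequences, and the Koszul complex shows that
\[
\lambda(\calE)^{-1}=\sum_{i\geq0}q^i[\mathrm S^i\calE].
\]
We define a ring involution, compatible with inverse images, by
\[
\overline{\textstyle\sum_j c_jv^j}\ :=\ \textstyle\sum_jc_j^\vee(-v)^j,
\]
where $[\calE]^\vee=[\calE^\vee]$ for a vector bundle $\calE$. Thus $\overline{\lambda(\calE)}=\lambda(\calE^\vee)$. Since $\Omega$ is the relative dualizing complex of $p_2$, Serre duality gives a canonical, and hence equivariant, isomorphism $Rp_{2*}(\calE^\vee\otimes\Omega)\cong(Rp_{2*}\calE)^\vee$, with the derived dual on the right. Therefore
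\begin{equation}
\label{eq:Serre}
p_{2*}\bigl([\Omega]\,\overline{c}\bigr)=\overline{p_{2*}(c)}\qquad\text{for }c\in\Kth^G(X\times X)(\!(v)\!).
\end{equation}

Let $\calM$ be a $G\times\Gm$-equivariant coherent sheaf on a vector bundle over $Y$, or on a stable closed subscheme of such a bundle. Its direct image to $Y$ is a sum of coherent weight components $\calM_j$, which vanish for $j\ll0$. Its \emph{Hilbert series}
\[
h(\calM):=\sum_j[\calM_j]\,v^j\ \in\ \Kth^G(Y)(\!(v)\!)
\]
is additive in exact sequences, so $h$ is defined on $\Kth$-theory. The class of a good dg-module $\calM$ has Hilbert series $\sum_{i,j}(-1)^i[\calM^i_j]v^j$, whatever its differential.

\begin{lem}
\label{lem:Hilbert-dual}
For $a\in\KGG(F\times_VF)$ we have
\[
h\bigl([\KIM](a)\bigr)=\frac{p_1^*\lambda(\calF)\;p_2^*\lambda(\calF)}{\lambda(V)}\;[\Omega]\;\overline{h(a)}.
\]
\end{lem}

\begin{proof}
We may assume that $a=[\calM]$ with $\calM$ good. By \eqref{eq:def-K}, the bigraded sheaf underlying $\KIM(\calM)$ is $\calR\otimes\zeta(\calM^\vee)\otimes\Omega$. The factor $\calR=\bigwedge(\calF\boxplus\calF)\otimes\mathrm S(V)$ contributes the fraction. In $\zeta(\calM^\vee)$ the dual of $\calM^i_j$ has bidegree $(-i-j,j)$, so this factor contributes $\overline{h(a)}$.
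\end{proof}

\subsection{The polynomial representation}

Convolution makes $\KGG(F\times_VF)$ a $\Z[v,v^{-1}]$-algebra and $\KGG(F)$ a left module over it \cite[\S5.2.20]{CG}. We order the factors as in \cite{MR3}, so that $a$ acts by $c\mapsto\mathrm{pr}_{2*}(a\otimes\mathrm{pr}_1^*c)$, where $\mathrm{pr}_1,\mathrm{pr}_2:F\times_VF\to F$ are the (proper) projections. By the Thom isomorphism \cite[Theorem~5.4.17]{CG}, pullback along $\pi:F\to X$ identifies this module with
\[
\Pol:=\Kth^G(X)[v,v^{-1}].
\]
We write $a\cdot f$ for the resulting action on $\Pol$. Replacing $(V,F)$ by $(V^*,F^\bot)$ gives an action of $\KGG(F^\bot\times_{V^*}F^\bot)$ on the same group $\Pol$, which we denote in the same way.

\begin{lem}
\label{lem:action}
For $a\in\KGG(F\times_VF)$ and $f\in\Pol$ we have
\[
a\cdot f=\lambda(\calF^\vee)\;p_{2*}\bigl(h(a)\,p_1^*f\bigr).
\]
\end{lem}

\begin{proof}
By linearity we may take $a=[\calM]$ for a coherent sheaf $\calM$, and $f=[\calE]$ for a vector bundle $\calE$. The maps $\pi$ and $F\times_VF\to X\times X$ are affine, so
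\[
\pi_*R^i\mathrm{pr}_{2*}(\calM\otimes\mathrm{pr}_1^*\pi^*\calE)\ \cong\ \bigoplus_jR^ip_{2*}(\calM_j\otimes p_1^*\calE).
\]
Hence $\pi^*(a\cdot f)$ has Hilbert series $p_{2*}(h(a)\,p_1^*f)$. On the other hand, since $\pi_*\calO_F=\mathrm S(\calF^\vee)$, we have $h(\pi^*g)=\lambda(\calF^\vee)^{-1}g$ for every $g\in\Pol$.
\end{proof}

\subsection{The intertwining formula}

Define $\sigma:\Pol\to\Pol$ by $\sigma(f):=\lambda(\calF^\vee)\,\overline f$.

\begin{prop}
\label{prop:intertwine}
For $a\in\KGG(F\times_VF)$ and $f\in\Pol$ we have
\[
a\cdot\sigma(f)=\sigma\bigl([\KIM](a)\cdot f\bigr).
\]
\end{prop}

\begin{proof}
The dual of $F^\bot$ is $(V\times X)/F$, and its $\lambda$-class is $\lambda(V)/\lambda(\calF)$. We apply in turn Lemma~\ref{lem:action} for $F^\bot$, Lemma~\ref{lem:Hilbert-dual} with the projection formula, and \eqref{eq:Serre}:
\begin{align*}
[\KIM](a)\cdot f
&=\frac{\lambda(V)}{\lambda(\calF)}\;p_{2*}\Bigl(h\bigl([\KIM](a)\bigr)\,p_1^*f\Bigr)\\
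&=p_{2*}\Bigl([\Omega]\;\overline{h(a)}\;p_1^*\bigl(\lambda(\calF)f\bigr)\Bigr)
\ =\ \overline{p_{2*}\bigl(h(a)\,p_1^*\sigma(f)\bigr)}.
\end{align*}
By Lemma~\ref{lem:action} for $F$, the image of the last expression under $\sigma$ is $a\cdot\sigma(f)$.
\end{proof}

\section{Hilbert Series and Iwahori--Matsumoto Involution}
\label{sec:IM}

\subsection{Reminder on the affine Hecke algebra}

Let now $G$ be connected, semi-simple and simply connected, with Borel subgroup $B$, maximal torus $T\subset B$, Weyl group $W$ and weight lattice $\bbX$. Let $\frakg\supset\frakb$ be the Lie algebras of $G$ and $B$, and $\frakn$ the nilradical of $\frakb$. The positive roots are the weights of $\frakg/\frakb$, and $\rho$ is their half-sum. Below, $\alpha$ always denotes a simple root, and $s_\alpha$ the corresponding reflection.

The algebra $\Haff$ is generated over $\Z[v,v^{-1}]$ by elements $T_\alpha$ and $\theta_x$ $(x\in\bbX)$, subject to the braid relations for the $T_\alpha$ and to
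\begin{gather*}
(T_\alpha+v^{-1})(T_\alpha-v)=0,\qquad\theta_0=1,\qquad\theta_x\theta_y=\theta_{x+y},\\
T_\alpha\theta_x=\theta_xT_\alpha\ \text{ if }s_\alpha(x)=x,\qquad
\theta_x=T_\alpha\theta_{x-\alpha}T_\alpha\ \text{ if }s_\alpha(x)=x-\alpha.
\end{gather*}
Put $t_\alpha:=vT_\alpha$, and define $t_w$ for $w\in W$ by means of a reduced expression. The elements $\theta_xt_w$ span $\Haff$ over $\Z[v,v^{-1}]$; see \cite[\S7.1]{CG}.

The \emph{Iwahori--Matsumoto involution} $\IM$ is the $\Z[v,v^{-1}]$-algebra automorphism with $\IM(T_\alpha)=-T_\alpha^{-1}$ and $\IM(\theta_x)=\theta_{-x}$. Let $\iota$ be the ring automorphism which fixes all $t_\alpha$ and $\theta_x$ and takes $v$ to $-v$. Then $\iota\circ\IM$ is the ring involution given by
\begin{equation}
\label{eq:iotaIM}
v\mapsto-v,\qquad\theta_x\mapsto\theta_{-x},\qquad t_\alpha\mapsto-qt_\alpha^{-1}=q-1-t_\alpha.
\end{equation}

\subsection{Statement of the theorem}

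We take $X=\calB:=G/B$ and $V=\frakg^*$, and we identify $V^*$ with $\frakg^*$ by the Killing form. The subbundle $F$ and its orthogonal are
\[
\wcalN:=\{(\xi,gB)\mid\xi_{|g\cdot\frakb}=0\},\qquad\wfrakg:=\{(\xi,gB)\mid\xi_{|g\cdot\frakn}=0\}.
\]
Put $Z:=\wcalN\times_{\frakg^*}\wcalN$ and $\calZ:=\wfrakg\times_{\frakg^*}\wfrakg$. Let $\calO(x)$ be the line bundle on $\calB$ whose fiber at the base point has weight $x$. On schemes over $\calB$ or $\calB\times\calB$ we indicate the corresponding twists by $(x)$ or $(x,y)$.

Let $P_\alpha\supset B$ be the minimal parabolic subgroup attached to $\alpha$, $\frakp_\alpha$ its Lie algebra, and $\frakn_\alpha$ the nilradical of $\frakp_\alpha$. Put $X_\alpha:=\calB\times_{G/P_\alpha}\calB$, and consider the closed subschemes
\begin{align*}
Y_\alpha&:=\{(\xi,g_1B,g_2B)\in\frakg^*\times X_\alpha\mid\xi_{|g_2\cdot\frakp_\alpha}=0\}\ \subset\ Z,\\
\calZ_\alpha&:=\{(\xi,g_1B,g_2B)\in\frakg^*\times X_\alpha\mid\xi_{|g_1\cdot\frakn}=0,\ \xi_{|g_2\cdot\frakn}=0\}\ \subset\ \calZ.
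\end{align*}
(The second one is written $\wfrakg\times_{\wfrakg_\alpha}\wfrakg$ in \cite{MR3}.) With $\Delta$ denoting the diagonal embeddings, we set
\begin{align*}
y_\alpha&:=[\calO_{Y_\alpha}(-\rho,\rho-\alpha)],&\ell_x&:=[\Delta_*\calO_{\wcalN}(x)]&&\text{in }\KGG(Z),\\
z_\alpha&:=[\calO_{\calZ_\alpha}(-\rho,\rho)],&m_x&:=[\Delta_*\calO_{\wfrakg}(x)]&&\text{in }\KGG(\calZ).
\end{align*}
The theorem of Kazhdan--Lusztig and Ginzburg \cite{KL,CG}, normalized as in \cite[Theorem~8.6]{L2} (see also \cite[\S6.1]{R}), says that there is an isomorphism of $\Z[v,v^{-1}]$-algebras
\begin{equation}
\label{eq:KL}
\Phi:\Haff\simto\KGG(Z),\qquad\Phi(t_\alpha)=-y_\alpha-1,\qquad\Phi(\theta_x)=\ell_x.
\end{equation}

\begin{thm}[Mirkovi\'c--Riche]
\label{thm:main}
There is an isomorphism of $\Z[v,v^{-1}]$-algebras $\Psi:\Haff\simto\KGG(\calZ)$ such that $\Psi(T_\alpha)=-v^{-1}z_\alpha+v$ and $\Psi(\theta_x)=m_x$, and we have
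\[
\Psi^{-1}\circ[\KIM]\circ\Phi\ =\ \iota\circ\IM.
\]
\end{thm}

The maps $\Phi$ and $\Psi$ are the identifications used in \cite[Theorem~5.4]{MR3}. The proof is given in \S\ref{ss:proof}, after two lemmas on the representation $\Pol$. Both are essentially well known, and neither involves Koszul duality.

\subsection{Divided difference operators}
\label{ss:operators}

Here $\Pol$ is the group algebra of $\bbX$ over $\Z[v,v^{-1}]$, with basis $e^x=[\calO(x)]$, and $\overline{e^x}=e^{-x}$. The classes $\ell_x$ and $m_x$ act as multiplication by $e^x$. We have
\[
\sigma(f)=\Lambda\,\overline f,\qquad\text{where}\quad\Lambda:=\lambda(\calF^\vee)=\prod_{\beta>0}(1-qe^\beta).
\]
The Weyl character formula for $P_\alpha/B\cong\mathbb P^1$ reads
\begin{equation}
\label{eq:Demazure}
e^\rho\,p_{2*}\bigl([\calO_{X_\alpha}]\,p_1^*(e^{-\rho}f)\bigr)=\delta_\alpha(f),\qquad\text{where}\quad\delta_\alpha(f):=\frac{f-s_\alpha(f)}{1-e^{-\alpha}}.
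\end{equation}

\begin{lem}
\label{lem:operators}
For $f\in\Pol$ we have
\[
y_\alpha\cdot f=e^{-\alpha}(1-qe^\alpha)\,\delta_\alpha(f),\qquad z_\alpha\cdot f=\delta_\alpha\bigl((1-qe^{-\alpha})f\bigr).
\]
\end{lem}

\begin{proof}
Let $E$ and $E'$ be the pullbacks to $X_\alpha$ of the bundles $\wcalN$ and $\wfrakg$ under the second projection. Then $Y_\alpha$ is the subbundle of corank one in $E$ on which $\xi$ kills the line $g_2\cdot(\frakp_\alpha/\frakb)$. Its ideal is therefore $\calO_E(0,\alpha)\langle2\rangle$.

On $E'$ the form $\xi$ kills $g_2\cdot\frakn_\alpha=g_1\cdot\frakn_\alpha$, so $\calZ_\alpha$ is the locus where it also kills the line $g_1\cdot(\frakn/\frakn_\alpha)$. Its ideal is thus the image of a morphism $\calO_{E'}(-\alpha,0)\langle2\rangle\to\calO_{E'}$. This morphism is nonzero because $g_1\cdot\frakn\neq g_2\cdot\frakn$ off the diagonal, and so it is injective because $E'$ is integral.

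Writing $\Lambda'$ for the $\lambda$-class of the dual of $\wfrakg$, we obtain
\[
h(\calO_{Y_\alpha})=[\calO_{X_\alpha}]\,\frac{p_2^*(1-qe^\alpha)}{p_2^*\Lambda},\qquad
h(\calO_{\calZ_\alpha})=[\calO_{X_\alpha}]\,\frac{p_1^*(1-qe^{-\alpha})}{p_2^*\Lambda'}.
\]
Now twist by $(-\rho,\rho-\alpha)$ and $(-\rho,\rho)$ respectively, and apply Lemma~\ref{lem:action} for $\wcalN$ and for $\wfrakg$. The denominators cancel, and \eqref{eq:Demazure} gives the two formulas.
\end{proof}

\begin{lem}
\label{lem:faithful}
If $a\in\KGG(Z)$ satisfies $a\cdot\sigma(f)=0$ for all $f\in\Pol$, then $a=0$.
\end{lem}

\begin{proof}
Let $Q$ be the fraction field of $\Pol$. By \eqref{eq:KL} and Lemma~\ref{lem:operators}, $\Phi(t_\alpha)$ acts as $c+c's_\alpha$ with $c,c'\in Q$ and $c'\neq0$. So $\Phi(t_w)$ acts as a nonzero multiple of $w$ plus a $Q$-linear combination of shorter elements of $W$.

Suppose that $a\neq0$, and write $\Phi^{-1}(a)=\sum_wf_wt_w$ with each $f_w$ a $\Z[v,v^{-1}]$-linear combination of the $\theta_x$. Considering a longest $w$ with $f_w\neq0$, we see that $a$ acts as $\sum_wc_ww$, where the $c_w\in Q$ are not all zero. For every $x\in\bbX$ we then have
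\[
0=a\cdot\sigma(e^{-x})=\sum_wc_w\,w(\Lambda)\,e^{w(x)}.
\]
This contradicts the linear independence of the distinct characters $x\mapsto e^{w(x)}$ of $\bbX$ with values in $Q^\times$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{ss:proof}

For $a\in\KGG(Z)$ and $b\in\KGG(\calZ)$, write $a\sigma=\sigma b$ to mean that $a\cdot\sigma(f)=\sigma(b\cdot f)$ for all $f\in\Pol$. We claim that
\begin{equation}
\label{eq:criterion}
[\KIM](a)=b\quad\Longleftrightarrow\quad a\sigma=\sigma b.
\end{equation}
The direct implication is Proposition~\ref{prop:intertwine}. Conversely, assume that $a\sigma=\sigma b$. By Lemma~\ref{lem:equivalence} we have $b=[\KIM](a')$ for some $a'$. Then $a\sigma=\sigma b=a'\sigma$, and $a=a'$ by Lemma~\ref{lem:faithful}.

If $a_1\sigma=\sigma b_1$ and $a_2\sigma=\sigma b_2$, then $a_1a_2\sigma=\sigma b_1b_2$. Hence, by \eqref{eq:criterion}, the bijection $[\KIM]$ is a ring isomorphism.

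Next we compute it on generators. The definition of $\sigma$ gives $v\sigma=\sigma(-v)$ and $\ell_x\sigma=\sigma m_{-x}$. The element $\Lambda/(1-qe^\alpha)$ is $s_\alpha$-invariant, so multiplication by it commutes with $\delta_\alpha$. Also $\overline{\delta_\alpha(g)}=-e^{-\alpha}\delta_\alpha(\overline g)$ for $g\in\Pol$. Lemma~\ref{lem:operators} therefore gives
\[
y_\alpha\cdot\sigma(f)=\Lambda\,e^{-\alpha}\,\delta_\alpha\bigl((1-qe^\alpha)\overline f\bigr)
=-\Lambda\,\overline{\delta_\alpha\bigl((1-qe^{-\alpha})f\bigr)}=-\sigma(z_\alpha\cdot f).
\]
By \eqref{eq:criterion} we conclude that
\[
[\KIM](v)=-v,\qquad[\KIM](\ell_x)=m_{-x},\qquad[\KIM](y_\alpha)=-z_\alpha.
\]

Finally, consider the ring isomorphism $\Psi:=[\KIM]\circ\Phi\circ(\iota\circ\IM)$. By \eqref{eq:iotaIM} and \eqref{eq:KL} it satisfies
\[
\Psi(v)=v,\qquad\Psi(\theta_x)=m_x,\qquad\Psi(t_\alpha)=[\KIM](q+y_\alpha)=q-z_\alpha.
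\]
So $\Psi$ is an isomorphism of $\Z[v,v^{-1}]$-algebras with the required values on the generators. Since $\iota\circ\IM$ is an involution, we get $\Psi^{-1}\circ[\KIM]\circ\Phi=\iota\circ\IM$. \qed

\end{document}
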